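\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Fbar}{\overline{\FF}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Ruling out rational points on Atkin-Lehner quotients of Shimura
curves with an isogeny character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Parent and Yafaev on rational
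points of the Atkin-Lehner quotients $X^{pq}/w_q$ of Shimura curves.
The proof makes no use of the jacobian of the curve or of its bad
fibers. It removes their hypothesis on Gross vectors and replaces
their condition $p\gg q$ by $p>16q/3$.
\end{abstract}

\section{Introduction.}

A conjecture attributed to Coleman predicts that, in each dimension,
only finitely many algebras occur as geometric endomorphism algebras of
abelian varieties of $\mathrm{GL}_2$-type over $\QQ$. For surfaces it
leads to the study of rational points on Atkin-Lehner quotients of
Shimura curves (see \cite{BFGR}). The same quotients are a source of
counter-examples to the Hasse principle (see \cite{RSY}).

Let $p$ and $q$ be distinct odd primes, let $X^{pq}$ be the Shimura
curve over $\QQ$ of discriminant $pq$, and let $X:=X^{pq}/w_q$. Ogg's
work on local points shows that $X(\QQ)$ is empty outside two cases
(\cite{RSY}, Theorem 3.1). In the ``ramified'' case,
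$p\equiv 3 \bmod 4$ and $\leg{q}{p}=-1$. Our subject is the
``non-ramified'' case:
\[
p\equiv 1 \bmod 4,\qquad q\equiv 3 \bmod 4,\qquad \leg{q}{p}=-1 .
\tag{H}
\]

The main theorem of Parent and Yafaev (\cite{PY}, Theorem 5.3) says
that every point of $X(\QQ)$ is fixed by $w_p$, and is therefore a
special (or CM) point, under the following hypotheses: (H) holds,
$p\equiv 5\bmod 12$, $q>245$, $p$ is large enough in terms of $q$, and
some closed path of Gross vectors on the dual graph of $X$ at $p$
contains a distinguished edge with multiplicity prime to $p$. They
deduce that $X(\QQ)$ is empty for $q=251$ and infinitely many $p$
(loc.\ cit., Theorem 6.3). Gillibert later removed the congruence
modulo $3$ and constructed the closed path for every $q>245$ and every
$p$ satisfying (H) beyond a non-effective bound (\cite{Gillibert},
Th\'eor\`eme 1.1). These are the only proofs we know of. They rest on
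Cherednik-Drinfeld uniformization, Ribet's description of character
groups, an asymptotic study of component groups, the theorems of
Waldspurger and Kolyvagin-Logachev, and Abramovich's gonality bound.

Using none of these tools, we prove the following (Theorem
\ref{main}):
\begin{quote}
{\it if {\rm (H)} holds, $p>16q/3$ and $pq>427$, then $X(\QQ)$ is
empty.}
\end{quote}
This contains the three results just quoted. We need the modular
interpretation of $X^{pq}$, basic facts on the reduction of abelian
varieties, the Kronecker-Weber theorem and Gauss's theory of binary
quadratic forms. The inequality $pq>427$ serves only to ensure that
$\QQ(\sqrt{-pq})$ does not have class number two, in which case $X$
does have a rational point. We also settle the case of
$X^{137\cdot 251}/w_{251}$, which was left open in \cite{PY}.

Our argument belongs to an older line of work. Mazur \cite{Mazur}
compared an isogeny character with traces of Frobenius at small primes,
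and so arrived at a class number problem. Jordan \cite{Jordan} adapted
the comparison to Shimura curves. The canonical subgroup used below,
the control of its ramification, and the idea of obtaining a Frobenius
field that fails to split the quaternion algebra are his (see also
\cite{Arai}). Rotger \cite{Rotger} used the same torsion points for
surfaces that have a model over $\QQ$. Closest to the present paper is
the work of Rotger and de Vera-Piquero \cite{RdVP}. Following the
treatment of $\QQ$-curves by Ellenberg and Skinner \cite{ES}, they
attach Galois representations to points whose field of moduli is not a
field of definition. They apply this to Atkin-Lehner quotients,
although to our knowledge only in the ramified case. We add two
observations for the case (H). Modulo scalars, the isogeny character
has order dividing $6$. Moreover, the non-principal genus of
discriminant $-pq$ supplies a prime at which this is impossible. (For
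a similar use of quadratic forms to find small non-residues, see
\cite{Pollack}.)

\subsection{The strategy.}

A point of $X(\QQ)$ gives an abelian surface $A$ over $\Qbar$ with
quaternionic multiplication, which is linked to each of its conjugates
by an isogeny of degree $1$ or $q^2$. A Galois automorphism followed by
such an isogeny acts on the canonical subgroup of $A[p]$ by an element
of $\FF_{p^2}^\times$. The sixth power of this element, taken modulo
$\FF_p^\times$, defines a character of
$G_\QQ:=\mathrm{Gal}(\Qbar/\QQ)$ which is unramified outside $p$. Its
order divides $(p+1)/2$, which is prime to $p(p-1)$, so it is trivial.
This occupies sections 2 and 3.

In section 4 we take a Frobenius element at a prime $\ell<p/4$. The
triviality of the character forces the corresponding endomorphism of
the reduction of $A$ to generate $\QQ(\sqrt{-\ell})$ or
$\QQ(\sqrt{-q\ell})$. If $\ell$ is a non-square modulo both $p$ and
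$q$, then $q$ splits in the first field and $p$ splits in the second,
and the quaternionic action forbids either. In section 5 we find such
an $\ell$ among the divisors of a coefficient of a reduced quadratic
form.

We assume (H) throughout.

\section{Abelian surfaces with quaternionic multiplication.}

We first recall some standard facts, for which a general reference is
\cite{Jordan}. Let $B$ be the indefinite quaternion algebra over $\QQ$
of discriminant $pq$, and let $\calO$ be a maximal order. Let $\gp$ and
$\gq$ be the two-sided ideals with $\gp^2=p\calO$ and $\gq^2=q\calO$.
We identify $\calO/\gp$ with $\FF_{p^2}$. A {\it QM surface} is an
abelian surface $A$ with a unital left action of $\calO$. We write
$\End_\calO(A)$ for its ring of $\calO$-linear endomorphisms.

The points of $X^{pq}(\Qbar)$ correspond, compatibly with $G_\QQ$, to
the isomorphism classes of QM surfaces over $\Qbar$. The involution
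$w_q$ sends $A$ to $A/A[\gq]$. (Equivalently, it conjugates the action
of $\calO$ by a generator of $\gq$.)

Let $A$ be a QM surface over $\Qbar$. For $r=p,q$ the Tate module
$T_rA$ is free of rank one over $\calO\otimes\ZZ_r$. Hence $A[\gq^k]$
has order $q^{2k}$, and the {\it canonical subgroup} $A[\gp]$ is a line
over $\FF_{p^2}$. We say that an $\calO$-linear isogeny $A\to A'$ has
{\it level} $d=q^k$, where $k\geq 0$, if its kernel is $A[\gq^k]$. Its
degree is then $d^2$. Levels are preserved by Galois conjugation and
multiply under composition. An isogeny of level $d^2$ has kernel
$A[d]$, so it is $d$ times an isomorphism.

The surface $A$ has good reduction at every finite place of $\Qbar$.
Indeed, the character group of the toric part of its semistable
reduction, tensored with $\QQ$, is a vector space over $B$ of
$\QQ$-dimension at most $2$, and so is zero. The next lemma, which is
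well known, describes the endomorphisms of the reduction.

\begin{lem}\label{endo}
Let $\ell\neq p$ be a prime, let $A$ be a QM surface over $\Fbar_\ell$
and let $f\in\End_\calO(A)$. Then $\QQ[f]$ is $\QQ$ or an imaginary
quadratic field. In the second case $p$ does not split in $\QQ[f]$, and
neither does $q$ if $\ell\neq q$. In both cases $\deg f=N(f)^2$, where
$N(f):=f\bar f$.
\end{lem}

\begin{proof}
Let $r\in\{p,q\}$ be different from $\ell$. The space
$V_r:=T_rA\otimes\QQ$ has dimension one over the division algebra
$B_r:=B\otimes\QQ_r$. If $K$ is a commutative subalgebra of
$\End_\calO(A)\otimes\QQ$, then $K\otimes\QQ_r$ embeds in
$\End_{B_r}(V_r)\simeq B_r^{\mathrm{op}}$, so it is a field of degree at
most $2$ over $\QQ_r$. Thus $K$ is $\QQ$ or a quadratic field in which
$r$ does not split. Applying this to $\QQ[f]$ and using
$\deg f=\det(f\,|\,V_p)$, we see that it only remains to show that
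$\QQ[f]$ is not real quadratic.

Choose a finite field $k$ of square cardinality over which $A$, the
action of $\calO$ and $f$ are defined, and let $\pi$ be the Frobenius
endomorphism over $k$. By the above, $\QQ[f,\pi]$ is a field of degree
at most $2$. If $\pi\notin\QQ$, this field is imaginary, because
$|\pi|=\sqrt{\# k}$ is rational by Weil's theorem. If $\pi\in\QQ$, then
$\End_k(A)\otimes\QQ\simeq M_2(H)$, where $H$ is the quaternion algebra
ramified at $\ell$ and $\infty$ (\cite{Tate}, Theorem 2(d)). The
commutant $B'$ of $B$ is then a quaternion algebra with
$B\otimes B'\simeq M_2(H)$. As $B$ is indefinite, $B'$ is definite, so
it contains no real quadratic field.
\end{proof}

\section{The character attached to a rational point.}

In this section we suppose that $X$ has a rational point, special or
not. Let $Q\in X^{pq}(\Qbar)$ lie above it, and let $A$ be a QM surface
over $\Qbar$ representing $Q$. Let $\Gamma$ be the set of pairs
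$\gamma=(\sigma,\mu)$, where $\sigma\in G_\QQ$ and
$\mu\colon{}^\sigma\!A\to A$ is an isogeny of some level $d$. We say
that $\gamma$ lies above $\sigma$ and has level $d$. Since $Q$ is equal
to $\sigma Q$ or to $w_q(\sigma Q)$, {\it above every $\sigma$ there is
an element of level $1$ or $q$.}

The rule $(\sigma,\mu)(\tau,\nu)=(\sigma\tau,\mu\circ{}^\sigma\nu)$
makes $\Gamma$ a monoid, which acts $\calO$-linearly on $A(\Qbar)$ by
$\gamma x=\mu(\sigma x)$. Since $\deg\mu$ is prime to $p$, the action on
the line $A[\gp]$ is given by a multiplicative map
\[
\lambda\colon\Gamma\longrightarrow\FF_{p^2}^\times .
\]

\begin{lem}\label{red}
Let $v$ be a place of $\Qbar$ above a prime $\ell\neq p$, and let
$\tilde A$ be the reduction of $A$ at $v$. Let
$\gamma=(\sigma,\mu)\in\Gamma$ have level $d$. Suppose that $\sigma$
fixes $v$ and induces $x\mapsto x^{\ell^e}$ on the residue field, for
some integer $e\geq 0$. Then $\gamma$ acts on $T_pA=T_p\tilde A$ as an
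endomorphism $F\in\End_\calO(\tilde A)$ such that
\[
N(F)=d\ell^e \qquad\text{and}\qquad F^2/d\in\End_\calO(\tilde A).
\]
In particular $F$ acts on $\tilde A[\gp]$ by $\lambda(\gamma)$.
\end{lem}

\begin{proof}
The reduction of ${}^\sigma\!A$ at $v$ is the Frobenius twist
$\tilde A^{(\ell^e)}$, and the map $x\mapsto\sigma x$ on points reduces
to the relative Frobenius
$\Fr^e\colon\tilde A\to\tilde A^{(\ell^e)}$, which has degree
$\ell^{2e}$. The isogeny $\mu$ reduces to an isogeny $\tilde\mu$ of
degree $d^2$. So $F:=\tilde\mu\circ\Fr^e$ is $\calO$-linear, acts as
$\gamma$ does, and has norm $d\ell^e$ by Lemma \ref{endo}.

Now apply the same construction to $\gamma^2$. Its isogeny has level
$d^2$, so it is divisible by $d$, and hence so is the resulting
endomorphism. This endomorphism is $F^2$, because the two agree on
$T_p\tilde A$.
\end{proof}

\begin{prop}\label{char}
One has $\lambda(\gamma)^6\in\FF_p^\times$ for every $\gamma\in\Gamma$.
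\end{prop}

\begin{proof}
Suppose first that $\gamma$ lies above an element of an inertia group
at a prime $\ell\neq p$. Lemma \ref{red} with $e=0$ gives $F^2=du$,
where $u\in\End_\calO(\tilde A)$ has norm $1$. By Lemma \ref{endo}, $u$
is a unit in $\ZZ$ or in an imaginary quadratic order. Moreover
$\QQ[u]\not\simeq\QQ(i)$, since $p$ splits in $\QQ(i)$. Hence $u^3=\pm1$
and $\lambda(\gamma)^6=\pm d^3\in\FF_p^\times$. This applies in
particular to every $\gamma$ above the identity.

For $\sigma\in G_\QQ$, choose $\gamma$ above $\sigma$ and let
$\chi(\sigma)$ be the class of $\lambda(\gamma)^6$ in
$\FF_{p^2}^\times/\FF_p^\times$. This class does not depend on $\gamma$:
if we fix $\delta$ above $\sigma^{-1}$, then $\delta\gamma$ lies above
the identity, so $\chi(\sigma)$ is the class of $\lambda(\delta)^{-6}$.
Thus $\chi$ is a homomorphism. It is continuous, since we may take
$\gamma=(\sigma,\mathrm{id})$, with $\lambda(\gamma)=1$, whenever
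$\sigma$ fixes a number field over which $A$, the action of $\calO$ and
the points of $A[p]$ are defined.

By the first paragraph, $\chi$ is unramified at every prime
$\ell\neq p$. By the Kronecker-Weber theorem it factors through
$(\ZZ/p^m\ZZ)^\times$ for some $m$. On the other hand, its values are
squares in a cyclic group of order $p+1$, so its order divides
$(p+1)/2$. As $p\equiv 1\bmod 4$, this number is prime to $p(p-1)$.
Therefore $\chi$ is trivial.
\end{proof}

\section{General criterion.}

We now apply Proposition \ref{char} to a single Frobenius element.

\begin{thm}\label{crit}
Assume {\rm (H)}. If there is a prime $\ell<p/4$ such that
$\leg{\ell}{p}=\leg{\ell}{q}=-1$, then $X(\QQ)$ is empty.
\end{thm}

\begin{proof}
Suppose not, and keep the notation of section 3. Choose $\gamma$ of
level $d\in\{1,q\}$ above a Frobenius element at $\ell$, and let $F$ be
given by Lemma \ref{red} with $e=1$. Its norm $n=d\ell$ is not a square.
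So by Lemma \ref{endo}, $K:=\QQ[F]$ is an imaginary quadratic field in
which neither $p$ nor $q$ splits. Put $t=F+\bar F\in\ZZ$, so that
$t^2<4n$ and $K=\QQ(\sqrt{t^2-4n})$. The algebraic integer $F^2/d$ has
trace $t^2/d-2\ell$. Hence $t^2/d$ is an integer between $0$ and
$4\ell$.

The element $\alpha:=\lambda(\gamma)$ is a root of $T^2-tT+n$ modulo
$p$. Since $p$ does not split in $K$, this polynomial is irreducible or
has a double root modulo $p$. In either case $t=\alpha+\alpha^p$ and
$n=\alpha^{p+1}$ in $\FF_{p^2}$. Setting $\zeta=\alpha^{p-1}$ we get
\[
t^2=(2+\zeta+\zeta^{-1})\,n\qquad\text{in }\FF_{p^2}.
\]
Proposition \ref{char} says that $\zeta^6=1$. Therefore
$t^2/d\equiv c\ell\bmod p$ for some $c\in\{0,1,3,4\}$. Both sides lie
between $0$ and $4\ell<p$, so they are equal, and $t^2=cn$.

As $n$ is not a square, $c$ is $0$ or $3$. Then $t^2-4n$ is $-4n$ or
$-n$, and $K=\QQ(\sqrt{-d\ell})$. But our hypotheses give
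\[
\leg{-\ell}{q}=1\qquad\text{and}\qquad\leg{-q\ell}{p}=1 .
\]
So $q$ splits in $K$ if $d=1$, and $p$ splits in $K$ if $d=q$. This is
a contradiction.
\end{proof}

\section{Explicit infinite families.}

It remains to find $\ell$. Let $h$ be the class number of
$\QQ(\sqrt{-pq})$, that is, the order of the group of classes of positive
definite forms $(a,b,c)=ax^2+bxy+cy^2$ of discriminant $-pq$. We use two
facts due to Gauss (see \cite{Cox}, sections 2 and 3). First, every
class contains a form with $-a<b\leq a\leq c$. Second, the values of a
form that are prime to $q$ all have the same Legendre symbol modulo
$q$, and this symbol defines a homomorphism $\varepsilon$ from the class
group to $\{\pm1\}$.

\begin{lem}\label{forms}
Assume {\rm (H)}, $p>16q/3$ and $h\neq 2$. Then there is a prime
$\ell<p/4$ such that $\leg{\ell}{p}=\leg{\ell}{q}=-1$.
\end{lem}

\begin{proof}
The form $f_0=(q,q,(p+q)/4)$ has discriminant $-pq$, and
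$\varepsilon(f_0)=\leg{p}{q}=-1$. So $\varepsilon=-1$ on exactly half of
the classes. Since $h\neq2$, one of these classes does not contain
$f_0$. Choose in it a form $(a,b,c)$ with $-a<b\leq a\leq c$. Then
\[
pq=4ac-b^2\geq 3ac\geq 3a^2 .
\]

We claim that one of $a$ and $c$ is prime to $q$ and less than $p/4$.
If $q\nmid a$, then $a\leq\sqrt{pq/3}<p/4$ will do. If $q\mid a$, then
$q\mid b$, and $q\nmid c$ because $q^2\nmid pq$. As $b$ is odd, $a=q$
would force $b=q$ and $(a,b,c)=f_0$. Hence $a\geq 2q$ and
$c\leq pq/(3a)\leq p/6$, which proves the claim.

Call this coefficient $m$. It is a value of the form, so
$\leg{m}{q}=-1$, and some prime factor $\ell$ of $m$ has
$\leg{\ell}{q}=-1$. We have $\ell<p/4$, $\ell\nmid pq$ and
$-pq\equiv b^2\bmod 4\ell$. So $\ell$ splits in $\QQ(\sqrt{-pq})$, which
by quadratic reciprocity means that $\leg{\ell}{p}\leg{\ell}{q}=1$.
\end{proof}

\begin{thm}\label{main}
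Let $p\equiv 1\bmod 4$ and $q\equiv 3\bmod 4$ be primes with
$\leg{q}{p}=-1$ and $p>16q/3$. If $\QQ(\sqrt{-pq})$ does not have class
number two, and in particular if $pq>427$, then $X^{pq}/w_q$ has no
$\QQ$-rational point.
\end{thm}

\begin{proof}
Combine Lemma \ref{forms} and Theorem \ref{crit}. For the particular
case, an imaginary quadratic field of class number two has discriminant
at most $427$ in absolute value (\cite{Baker}, \cite{Stark}).
\end{proof}

Taking $q>245$ we obtain Theorem 5.3 of \cite{PY} and Th\'eor\`eme 1.1
of \cite{Gillibert}. As those statements only ask that $p$ be large in
terms of $q$, one does not need \cite{Baker} and \cite{Stark} to recover
them: Heilbronn's theorem \cite{Heilbronn} that $h\to\infty$ as
$pq\to\infty$ is enough.

\begin{rem}
The condition $h\neq2$ cannot be dropped, as the argument of
\cite{RSY}, section 4, shows. If $h=2$, exactly two points of $X^{pq}$
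have CM by the ring of integers of $\QQ(\sqrt{-pq})$, and they form a
set stable under $G_\QQ$ and $w_q$. This ring has no element of norm
$q$, so $w_q$ exchanges the two points and their image in $X$ is
rational.
\end{rem}

We finish with the curves considered in section 6 of \cite{PY}. The
first assertion below contains Theorem 6.3 of that paper.

\begin{cor}
The curve $X^{p\cdot251}/w_{251}$ has no $\QQ$-rational point if
$p>1338$ is a prime with $p\equiv1\bmod4$ and $\leg{p}{251}=-1$. The
same is true for $p=137$.
\end{cor}

\begin{proof}
Since $16\cdot251/3<1339$, the first assertion follows from Theorem
\ref{main}. The pair $(137,251)$ satisfies (H). Modulo $29$ we have
$137\equiv21$ and $251\equiv19$, and neither is a square. By quadratic
reciprocity, Theorem \ref{crit} applies with $\ell=29<137/4$.
\end{proof}

\begin{rem}
The primes $p$ in the family of \cite{PY} also satisfy $\leg{-7}{p}=1$,
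and for them no theorem on class numbers is needed. Indeed
$\leg{7}{p}=\leg{7}{251}=1$, so $7$ splits in $\QQ(\sqrt{-251p})$. If
$h$ were $2$, the square of a prime above $7$ would be principal, and
$x^2+251py^2=196$ would have an integer solution with $y\neq0$.
\end{rem}

\begin{rem}
Parent and Yafaev report a computer verification that
$X^{137\cdot251}/w_{251}$ has points over every completion of $\QQ$.
Given that computation, which we have not repeated, this curve is a
counter-example to the Hasse principle.
\end{rem}

\end{document}
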